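# A short proof of the flat edge in product-type last passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakhtin, Khanin, Mészáros and Voltz proved that the shape function of last passage percolation with potential $B(i)F(x)$ is linear on each side of the origin when the edge exponent $\kappa$ is positive. We give a short proof by one induction on the duration of a path. In a separate section we prove their limit law for the point-to-line action for every $\kappa>-1$, without their unproved assumption on the optimal path.

## 1. Introduction

Let $(B(i))_{i\in\mathbb Z}$ be i.i.d. uniform signs, and let $(F(x))_{x\in\mathbb Z}$ be an independent i.i.d. sequence. The density $\varrho$ of $F(0)$ is even, continuous and positive on $(-c,c)$, and zero elsewhere. It satisfies $\varrho(x)\sim q(c-x)^\kappa$ as $x\uparrow c$, where $q>0$ and $\kappa>-1$.

A *path* is an integer sequence $\gamma(u),\dots,\gamma(v)$ with increments in $\{-1,0,1\}$. Its action is $\sum_{i=u+1}^v B(i)F(\gamma(i))$. Let $A^*(T,x)$ be the least action of a path with $\gamma(0)=0$ and $\gamma(T)=x$. The shape function is the almost sure limit
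$$\Lambda(\alpha)=-\lim_{T\to\infty}A^*(T,[\alpha T])/T .$$
It is even and concave, and $\Lambda(0)=c$. Put $s=-\Lambda'(0+)$.

Our main purpose is to give a simpler proof of the flat edge theorem of Bakhtin, Khanin, Mészáros and Voltz [4, Theorem 2.4].

**Theorem 1.** *Suppose $\kappa>0$. Then $s>0$, and there is $\alpha_0\in(0,1)$ such that $\Lambda(\alpha)=c-s|\alpha|$ for $|\alpha|\le\alpha_0$.*

**The previous proof.** The only earlier proof I know is in [4, Section 4]. It orders the sites by a modified discrepancy and erases the loops of an optimal path in that order. It proves concentration simultaneously for all sign sequences obtained by deleting $m$ intervals, for every $m$, and fixes deterministic sequences with this property. A double summation over discrepancy levels and a diagonal argument then locate a positive fraction of the time in a sublinear number of loops.

**What is new.** We bound the best duration for crossing an interval, in every fixed environment $F$ (Proposition 5). The proof cuts a path at its first and last visits to its half-time position and applies induction to the two outer pieces. It needs no ordering of sites, modified sign sequences, enumeration of deletion patterns, summation over levels or diagonal argument.

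We also obtain the following result.

**Theorem 2.** *Let $\kappa>-1$ and $\zeta=(2\kappa+2)/(2\kappa+3)$. There is $h>0$ such that, for all $t\ge0$,*
$$\lim_{N\to\infty}\mathbb P\Big(cN+\min_x A^*(N,x)\ge t\,hN^\zeta\Big)=\exp(-t^{2\kappa+3}).$$

In [4, Theorem 2.8] this is proved under the assumption that the optimal path reaches its best edge in time linear in the distance. The unconditional statement is conjectured in [4, Section 8]. We prove it in Section 4, which is not needed for Theorem 1. We do not settle whether there is a flat edge when $\kappa\le0$.

**Credit and tools.** From [4] we take the discrepancy, the elementary observations of Section 2, the idea of combining loop removal with concentration in $B$, and the variable $Z_N$ of Section 4. Reversing subadditivity by concentration and a union bound over an intermediate point is a classical device; see [1, 2]. No result of [4] is assumed. Beyond textbook probability, we use Kingman's theorem [5] and, for Theorem 2 only, the Chen–Stein bound [3].

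## 2. Notation and standard facts

Add $c$ to each term of the action. Step $i$ then has *cost* $c+B(i)F(\gamma(i))\in[0,2c]$. Let $W(\gamma)$ be the total cost of a path, and let $G(T,x)=cT+A^*(T,x)$ be the least cost. Write $\mathbb E_B$ for expectation with $F$ fixed, and put $\bar G=\mathbb E_BG$.

The *discrepancy* of the edge $\{x,x+1\}$ is
$$d(x)=2c-|F(x+1)-F(x)|\in(0,2c].$$
It plays two roles.

* **(D1)** Two steps with opposite signs $B$ that both land in $\{x,x+1\}$ cost at least $d(x)$ together. Indeed, if they land at $y$ and $y'$, their total cost is $2c\pm(F(y)-F(y'))$.
* **(D2)** A path can *sit* on $\{x,x+1\}$, always choosing the cheaper endpoint. The costs of a $+$ step and a $-$ step are then nonnegative and sum to $d(x)$.

Set $\phi=c-\Lambda$ and $g(t)=t\phi(1/t)$ for $t>1$. The next lemma is the usual shape theorem. Its routine proof is in the appendix.

**Lemma 3.**

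*(a) The function $\phi$ is deterministic, even and convex, with $\phi(0)=0$ and $\phi(1)=c$. Almost surely, $G(T_k,x_k)/T_k\to\phi(\alpha)$ whenever $T_k\to\infty$ and $x_k/T_k\to\alpha\in(-1,1)$.*

*(b) For almost every $F$, we have $\bar G(\lceil tn\rceil,n)/n\to g(t)$ for all $t>1$. Moreover, whenever $T_k\ge n_k\to\infty$ and $T_k/n_k\to\tau<\infty$,*
$$\liminf_k \bar G(T_k,n_k)/n_k\ge g(t)\qquad\text{for every }t>\tau .$$

By convexity, $g$ is nonincreasing and $\inf g=s$. A path from $0$ to $n$ pays at least $c-|F(x)|$ at each $x=1,\dots,n$, so $s\ge c-\mathbb E|F(0)|>0$. To prove Theorem 1, it remains to show that **$g$ attains its infimum**.

## 3. Proof of Theorem 1

We first record that a minimum over polynomially many cases nearly commutes with $\mathbb E_B$. Put $r(T)=c\sqrt{6T\log(T+1)}$.

**Lemma 4.** *Let $\Gamma=\Gamma_1\cup\dots\cup\Gamma_k$, where $k\le(T+1)^3$ and the $\Gamma_j$ are fixed finite nonempty sets of paths on the time interval $[0,T]$. Then*
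$$\mathbb E_B\min_\Gamma W\ \ge\ \min_j\,\mathbb E_B\min_{\Gamma_j}W-r(T).$$

*Proof.* Changing one sign changes $Y_j=\min_{\Gamma_j}W$ by at most $2c$. The increments of its Doob martingale are therefore bounded by $c$. This gives the bounded differences estimate [6]
$$\mathbb E_B e^{u(\mathbb E_BY_j-Y_j)}\le e^{u^2c^2T/2},\qquad u>0.$$
Summing over $j$ and using Jensen's inequality, we get
$$\mathbb E_B\max_j(\mathbb E_BY_j-Y_j)\le\inf_{u>0}\Big(\frac{\log k}{u}+\frac{uc^2T}2\Big)\le r(T).\qquad\square$$

A *crossing* of $[a,b]$ is a path from $a$ to $b$ that stays in $[a,b]$. For integers $a\le b$ and $T\ge b-a$, define
$$e_T(a,b)=\mathbb E_B\min\{W(\gamma):\gamma\text{ is a crossing of }[a,b]\text{ on the time interval }[0,T]\},$$
$$m(a,b)=\inf_T e_T(a,b).$$
These quantities depend only on $F$, and shifting the time interval does not change them. Concatenating crossings gives
$$m(a,b)\le m(a,z)+m(z,b),\qquad a\le z\le b. \tag{1}$$

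Fix $p>2$ and $\theta\in(\frac12+\frac1p,1)$, and put
$$D(a,b)=\sum_{a\le x<b}d(x)^{-p}.$$
The key estimate says that a duration much larger than $D(a,b)$ cannot be optimal. The term $T^\theta$ is included to absorb the error in the induction.

**Proposition 5.** *There is $K=K(c,p,\theta)$ such that, for every $F:\mathbb Z\to(-c,c)$, all $a<b$ and all $T\ge b-a$,*
$$\frac T8+T^\theta\ \le\ K\,D(a,b)+T^{1/p}\big(e_T(a,b)-m(a,b)\big). \tag{2}$$

*Proof.* Put $\sigma_T=\frac18+(2T/3)^{\theta-1}$. Since $T^{1/p}r(T)=o(T^\theta)$ and $(2/3)^{\theta-1}>1$, we can choose $T_0\ge2$ such that, for $T>T_0$,
$$\sigma_T\le\frac14,\qquad \sigma_TT-\frac14-T^{1/p}r(T)\ge\frac T8+T^\theta. \tag{3}$$
Take $K=2\max\{1,(2c)^pT_0\}$. The left side of (2) is at most $2T$, and $D(a,b)\ge(2c)^{-p}$. So (2) holds if $T\le T_0$ or $T\le D(a,b)$. It also holds in the degenerate case $a=b$, $T=0$.

We induct on $T$, and may assume $T>T_0$ and $T>D(a,b)$. The latter implies that every edge of $[a,b]$ has discrepancy at least $T^{-1/p}$.

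Given a crossing $\gamma$, cut it at its first and last visits to $z=\gamma(\lfloor T/2\rfloor)$. This produces:

* a crossing of $[a,z]$, of duration $T_1$;
* a loop in $[a,b]$, of duration $L$;
* a crossing of $[z,b]$, of duration $T_2$.

Here $T_1+L+T_2=T$ and $T_1,T_2\le\lceil T/2\rceil\le2T/3$. If $z=a$ then $T_1=0$, and if $z=b$ then $T_2=0$.

Apply (D1) to consecutive steps of the loop, counting each step at most twice. The loop costs at least $\frac12T^{-1/p}$ times the number of sign changes of $B$ during it. For a fixed interval of $L$ steps, that number has mean at least $(L-1)/2$.

Group the crossings by $(z,T_1,T_2)$. There are at most $(T+1)^3$ groups, so Lemma 4 gives a triple for which
$$e_T(a,b)\ge e_{T_1}(a,z)+e_{T_2}(z,b)+T^{-1/p}\,\frac{L-1}4-r(T).$$
Subtract (1), multiply by $T^{1/p}$, and add $KD(a,b)=KD(a,z)+KD(z,b)$. Since $e_{T_j}-m\ge0$ and $T\ge T_j$, the induction hypothesis shows that the right side of (2) is at least
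$$\Big(\frac{T_1}8+T_1^\theta\Big)+\Big(\frac{T_2}8+T_2^\theta\Big)+\frac L4-\frac14-T^{1/p}r(T).$$
Because $T_j\le 2T/3$ and $\sigma_T\le\frac14$, the first three terms are at least $\sigma_TT_1$, $\sigma_TT_2$ and $\sigma_TL$. Their sum is at least $\sigma_TT$, and (3) completes the induction. $\square$

*Proof of Theorem 1.* Every path from $0$ to $n$ contains a crossing of $[0,n]$, and its other steps have nonnegative cost. Group paths by the starting and ending times of such a crossing. Lemma 4 gives $\bar G(T,n)\ge m(0,n)-r(T)$. Taking $T=\lceil tn\rceil$, letting $n\to\infty$ and then $t\to\infty$, we obtain
$$\limsup_n m(0,n)/n\le s\qquad\text{a.s.} \tag{4}$$
This holds for every $\kappa>-1$.

If $d(0)\le u$, then both $|F(0)|$ and $|F(1)|$ are at least $c-u$. Hence $\mathbb P(d(0)\le u)=O(u^{2\kappa+2})$. As $\kappa>0$, we can choose $p\in(2,2\kappa+2)$, and then $\mathbb E\,d(0)^{-p}<\infty$. By the ergodic theorem, $D(0,n)=O(n)$ almost surely. Fix an $F$ for which this bound, (4) and Lemma 3(b) hold.

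By (2), $e_T(0,n)\to\infty$ as $T\to\infty$, so $m(0,n)$ is attained at some duration $T_n$. By (2) again,
$$n\le T_n\le8KD(0,n)=O(n).$$
Pass to a subsequence along which $T_n/n\to\tau<\infty$. Since $\bar G(T_n,n)\le e_{T_n}(0,n)=m(0,n)$, Lemma 3(b) and (4) give $g(t)\le s$ for every $t>\tau$. Thus $\phi(\alpha)=s|\alpha|$ for $|\alpha|<1/\tau$. $\square$

## 4. The unconditional limit law

From now on $\kappa>-1$ is arbitrary. Proposition 5 is not used in this section.

### 4.1. The cost of travel

**Lemma 6.** *We have $s=\inf_n\mathbb E\,m(0,n)/n$, and $m(0,n)/n\to s$ almost surely.*

*Proof.* By (1) and Kingman's theorem, $m(0,n)/n$ converges almost surely to this infimum. By (4), the infimum is at most $s$.

Conversely, fix $n\le U$. Let $T_j$ be the least minimizer of $e_T(jn,(j+1)n)$ over $n\le T\le U$. The $T_j$ depend only on $F$, so concatenation gives
$$\bar G\Big(\sum_{j=0}^{k-1}T_j,\,kn\Big)\le\sum_{j=0}^{k-1}e_{T_j}(jn,(j+1)n).$$
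The ergodic theorem and Lemma 3(b) yield $sn\le\mathbb E\min_{n\le T\le U}e_T(0,n)$. Let $U\to\infty$ and use bounded convergence. $\square$

*Remark.* This also gives the nonlinearity statement of [4, Theorem 2.3]. We always have $e_2(0,2)=2c$. If $(F(0),F(1),F(2))=(c,-c,c)$, then $e_3(0,2)=3c/2$: the first two steps can be made free unless $B(1)=B(2)=-1$, when they cost $2c$. By continuity in $F$, we get $\mathbb E\,m(0,2)<2c$, so $s<c$. Convexity of $\phi$ now gives $\Lambda(\alpha)>c(1-|\alpha|)$ for $0<|\alpha|<1$.

Put
$$\nu=2\kappa+2,\qquad R=N^\zeta,\qquad \delta=R/N,$$
so that $\delta^\nu=1/R$. Below, "whp" means with probability tending to one. The symbol $o(R)$ denotes a quantity whose ratio to $R$ tends to zero in probability.

Integrating and convolving the density near $\pm c$ gives, as $u\downarrow0$,
$$\mathbb P(c-|F(0)|\le u)=O(u^{\nu/2}),\qquad \mathbb P(d(0)\le u)\sim\lambda u^\nu, \tag{5}$$
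where $\lambda=\frac{2q^2}{\nu}\int_0^1y^\kappa(1-y)^\kappa\,dy$.

The next lemma shows that choosing the time of a crossing after seeing $B$ gains nothing to first order.

**Lemma 7.** *Fix $\beta>0$ and $0<\varepsilon<s$, and let $n=\lfloor\beta R\rfloor$. Whp, every crossing of $[0,n]$ during any subinterval of $[0,N]$ costs more than $(s-\varepsilon)n$.*

*Proof.* Call a crossing of $[0,n]$ *cheap* if it costs at most $(s-\varepsilon)n$. Let $\pi_N$ be the probability, given $F$, that a cheap crossing exists within $[0,N]$. It depends only on $F(0),\dots,F(n)$. If the lemma fails, there is $\eta>0$ with $\mathbb P(\pi_N\ge\eta)\ge\eta$ for infinitely many $N$.

Choose an integer $J\ge1$ with $2c(1-\eta)^J\le\varepsilon/4$, and let $k=\lfloor\varepsilon n/(16c)\rfloor$. Consider the event that each of $[-k,-1]$ and $[n+1,n+k]$ contains an edge of discrepancy at most $\varepsilon n/(4JN)$. This event is independent of $\pi_N$. Its probability is bounded away from zero for large $N$: each interval contains order $R$ disjoint edges, and by (5) each qualifies with probability of order $1/R$.

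Suppose this event holds and $\pi_N\ge\eta$. Split the time interval $[k,k+JN]$ into $J$ windows of length $N$. With $B$-probability at least $1-(1-\eta)^J$, some window contains a cheap crossing. Use it if so, and otherwise use a straight crossing in the first window, at cost at most $2cn$.

Extend the chosen crossing to a crossing of $[-k,n+k]$ on the time interval $[0,JN+2k]$. To do so, add $2k$ steps to the right and spend all spare time sitting on the two selected edges. By (D2),
$$m(-k,n+k)\le(s-\varepsilon)n+2cn(1-\eta)^J+4ck+JN\frac{\varepsilon n}{4JN}\le\Big(s-\frac\varepsilon4\Big)n.$$
This has probability bounded away from zero for infinitely many $N$, contradicting Lemma 6 and translation invariance. $\square$

### 4.2. The cost of time

**Lemma 8.** *Fix $M,H>0$. Consider a path in the space-time box $[0,N]\times[-MR,MR]$ that has duration $L$ and traverses only edges of discrepancy at least $u$, where $0\le u\le H\delta$. Its cost is at least $uL/2-o(R)$, uniformly in the path and in $u$.*

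*Proof.* Fix an integer $k\ge1$, and call a site $x$ *low* if $c-|F(x)|\le kH\delta$. By (5), the probability that $[-MR,MR]$ contains three consecutive low sites is $O(R\delta^{3\nu/2})=O(R^{-1/2})$. Assume there are none, and that $H\delta\le2c$.

Divide time into blocks of $k$ steps. Let $\xi_j$ be the smaller of the numbers of $+$ and $-$ signs in block $j$. In every full block, the path pays at least $u\xi_j$. Indeed, one step landing at a site that is not low costs more than $kH\delta\ge u\xi_j$. If there is no such step, the path stays at one site or on one traversed edge. It then has $\xi_j$ disjoint pairs of steps with opposite signs, each pair costing at least $u$ by (D1).

We have $\mathbb E\xi_j=\frac12\big(k-\mathbb E|B(1)+\dots+B(k)|\big)\ge\frac12(k-\sqrt k)$. By the strong law, sums of $\xi_j$ over consecutive blocks in $[0,N]$ differ from their means by $o(N)$, uniformly. Hence the cost is at least
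$$\frac{uL}2-\frac{HR}{2\sqrt k}-o(R).$$
Since $k$ is arbitrary, the lemma follows. $\square$

### 4.3. Proof of Theorem 2

Put
$$G_N=\min_xG(N,x),\qquad Z_N=\min_{x\in\mathbb Z}\Big(s|x|+\frac{Nd(x)}2\Big).$$
We find the limit law of $Z_N/R$ and show that $G_N-Z_N=o(R)$.

**The law of $Z_N$.** We use the following case of [3, Theorem 1]. Let $(E_x)$ be finitely many events indexed by integers, each independent of the family $\{E_y:|y-x|>1\}$. Then
$$\Big|\mathbb P(\text{no }E_x\text{ occurs})-e^{-\sum_x\mathbb P(E_x)}\Big|\le\sum_{|x-y|\le1}\mathbb P(E_x)\mathbb P(E_y)+\sum_{|x-y|=1}\mathbb P(E_x\cap E_y).$$

The event $\{Z_N\le tR\}$ is the union of the events $E_x=\{d(x)\le2\delta(t-s|x|/R)\}$ over $|x|\le tR/s$. By (5), $\mathbb P(E_x)=O(R^{-1})$ and $\mathbb P(E_x\cap E_{x+1})=O(R^{-3/2})$, so the error above tends to zero. Also,
$$\sum_x\mathbb P(E_x)\to\lambda2^\nu\int_{\mathbb R}(t-s|y|)_+^\nu\,dy=(t/h)^{\nu+1},\qquad h=\frac12\Big(\frac{s(\nu+1)}\lambda\Big)^{1/(\nu+1)}.$$
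Thus $\mathbb P(Z_N>thR)\to\exp(-t^{2\kappa+3})$. In particular, $Z_N/R$ is tight.

**Upper bound.** Fix $\varepsilon>0$, and choose $t>1$ with $g(t)<(1+\varepsilon)s$. By Lemma 3(a), there is an almost surely finite $V$ such that
$$G(\lceil t|x|\rceil,x)\le(1+\varepsilon)s|x|+V\qquad\text{for all }x\in\mathbb Z.$$
Let $x$ attain $Z_N$. Since $|x|\le Z_N/s$, whp $\lceil t|x|\rceil\le N$. Go optimally to $x$ in that many steps, and then sit on $\{x,x+1\}$. Whp each sign occurs at most $(1+\varepsilon)N/2$ times up to time $N$, so (D2) gives $G_N\le(1+\varepsilon)Z_N+V$. Hence $G_N\le Z_N+o(R)$, and $G_N/R$ is tight.

**Lower bound.** Fix $C>0$, $H>3C$ and $\beta>0$. Put $M=2C/s$, $\omega=3C/H$ and $n=\lfloor\beta R\rfloor$. Work on the event $\{G_N\le CR\}$, discarding events of vanishing probability, and let $\gamma$ attain $G_N$.

By Lemma 7 and its mirror image, leaving $[-MR,MR]$ costs at least $2CR-o(R)$. So $\gamma$ stays in this interval. By Lemma 8 with $u=3C\delta$, it traverses an edge of discrepancy less than $3C\delta$. Let $\{\ell,\ell+1\}$ be the traversed edge of least discrepancy. Then $d(\ell)\le\omega H\delta$.

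Let $Q$ be the number of edges in $[-MR,MR]$ with discrepancy below $H\delta$. By (5), $\mathbb EQ$ is bounded in $N$, and $Q$ does not depend on $\beta$.

On its way to $\ell$, the path crosses at least $|\ell|/n-1$ distinct intervals $[jn,(j+1)n]$, using disjoint sets of steps. (The crossings go leftwards if $\ell<0$.) Keep only the crossings of intervals that contain none of the $Q$ edges. At least $|\ell|/n-1-Q$ crossings remain.

There are boundedly many such intervals in $[-MR,MR]$, so Lemma 7 applies to all of them at once, in both directions. A kept crossing of duration $L$ therefore costs at least $sn-o(R)$. By Lemma 8, it also costs at least $H\delta L/2-o(R)$. Averaging these bounds with weights $1-\omega$ and $\omega$ shows that it costs at least
$$(1-\omega)sn+d(\ell)L/2-o(R).$$
The rest of $\gamma$ consists of boundedly many pieces. By Lemma 8, such a piece of duration $L$ costs at least $d(\ell)L/2-o(R)$. Adding all these costs gives
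$$G_N\ge(1-\omega)s\big(|\ell|-(Q+1)n\big)+\frac{Nd(\ell)}2-o(R)\ge(1-\omega)Z_N-s(Q+1)\beta R-o(R).$$

Now choose the constants in order. A large $C$ makes $\{G_N>CR\}$ unlikely. A large $H$ then makes $\omega Z_N/R$ small in probability. Finally, a small $\beta$ does the same for $(Q+1)\beta$. Hence $G_N\ge Z_N-o(R)$. The limit law of $Z_N/R$ is continuous, so Theorem 2 follows. $\square$

## Appendix. Proof of Lemma 3

We use Kingman's theorem [5] in this form. If $S$ is an ergodic measure-preserving map, and nonnegative integrable variables satisfy $X_{j+k}\le X_j+X_k\circ S^j$, then $X_k/k\to\inf_k\mathbb EX_k/k$ almost surely and in $L^1$.

**(a)** For integers $0<|x|\le T$, shifting $B$ by $T$ and $F$ by $x$ is a shift of i.i.d. blocks, and so is ergodic. By concatenation and Kingman's theorem, $G(kT,kx)/(kT)$ converges to a constant $\phi(x/T)$. Reflection shows that $\phi$ is even. There is only one path of slope $1$, so $\phi(1)=c$.

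For slope zero, go to an edge of discrepancy at most $\varepsilon$, sit there, and return. Such edges exist almost surely for every $\varepsilon>0$, so $G(T,0)/T\to0=\phi(0)$.

Concatenating, taking expectations and passing to the limit gives
$$(T+T')\,\phi\Big(\frac{x+x'}{T+T'}\Big)\le T\phi(x/T)+T'\phi(x'/T').$$
Thus $\phi$ is convex on the rationals in $[-1,1]$. It extends to a convex function that is continuous on $(-1,1)$.

Work on the event that convergence holds along every rational ray. Let $x_k/T_k\to\alpha\in(-1,1)$ and $0<\varepsilon<1$. Choose a rational $\beta$ with $|\beta-\alpha|<\varepsilon(1-|\beta|)$, so that $|\alpha-(1\pm\varepsilon)\beta|<\varepsilon$. Take lattice points on the ray of slope $\beta$ at times $(1\pm\varepsilon)T_k+O(1)$. For large $k$, the point $(T_k,x_k)$ can be reached from the earlier one and can reach the later one, each at cost at most $2c\varepsilon T_k+O(1)$. All limit points of $G(T_k,x_k)/T_k$ therefore lie in
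$$\big[(1+\varepsilon)\phi(\beta)-2c\varepsilon,\ (1-\varepsilon)\phi(\beta)+2c\varepsilon\big].$$
Let $\varepsilon\to0$.

**(b)** The first claim follows from (a), Fubini's theorem and bounded convergence. For the second, let $\tau<t'<t$. Staying at the endpoint gives, for large $k$,
$$\bar G(\lceil t'n_k\rceil,n_k)\le\bar G(T_k,n_k)+2c(\lceil t'n_k\rceil-T_k).$$
So the lower limit in (b) is at least $g(t')-2c(t'-\tau)\ge g(t)-2c(t'-\tau)$. Let $t'\downarrow\tau$. $\square$
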